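# The defect of the integral Hodge conjecture in families of threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We take up two problems left open by Colliot-Thélène and Voisin. The first concerns the specialization map for the group $Z^4$, the defect of the integral Hodge conjecture. We show that every homomorphism of finite abelian groups is the specialization map of a smooth family of simply connected threefolds. The second concerns varieties over the function field of a complex curve with no higher coherent cohomology and no torsion in their integral cohomology. Over every such field we construct a threefold of this kind with even index. For surfaces not of general type, we prove that the index is 1.

**Résumé.** Tout homomorphisme de groupes abéliens finis est la flèche de spécialisation du groupe $Z^4$ dans une famille lisse de solides simplement connexes. Sur le corps des fonctions d'une courbe complexe, il existe un solide $\mathcal O$-acyclique, à cohomologie entière sans torsion, d'indice pair. Une surface ayant ces propriétés cohomologiques est d'indice 1 si elle n'est pas de type général.

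## 1. Introduction

For a smooth projective complex variety $X$, let $Z^{2i}(X)$ be the group of integral Hodge classes of degree $2i$ modulo the classes of algebraic cycles. Write $Z_2(X)$ for the group attached to curves. If $X$ is a threefold, the only one of these groups that can be nonzero is the finite group $Z^4(X)=Z_2(X)$.

Colliot-Thélène and Voisin [CTV] related $Z^4$ to unramified cohomology and $Z_2$ to the index of fibrations. Several of the questions they raised have since been answered. For instance, $Z_2$ vanishes on rationally connected varieties [HW]. We consider two that remained.

In a smooth projective family $\mathcal X\to B$, parallel transport from a very general point $b$ to an arbitrary point $0$ defines a *specialization map* $Z^{2i}(X_b)\to Z^{2i}(X_0)$. Questions (c) and (d) of [CTV, §5.1] ask whether it is injective and whether it is surjective. Injectivity fails for Kollár's hypersurfaces [K], [SV]. Surjectivity was left open in the two birationally invariant cases, $Z^4$ and $Z_2$. We show that the map obeys no constraint.

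**Theorem 1.1.** *Let $\varphi:G\to G'$ be a homomorphism of finite abelian groups. There is a smooth projective family $\mathcal X\to B$ of simply connected threefolds with torsion-free cohomology, over a smooth connected pointed curve $(B,0)$, whose specialization map $Z^4(X_b)\to Z^4(X_0)$ is isomorphic to $\varphi$.*

Taking $G=0$, the integral Hodge conjecture can hold on the very general fibre and fail on a special one. Such special fibres can be dense.

**Theorem 1.2.** *There is a smooth projective family of simply connected threefolds over a smooth connected curve $B$ such that the set of $b\in B(\mathbb C)$ with $Z^4(X_b)\neq0$ is countable and dense for the classical topology.*

The closest earlier result we know is Alexandrou's non-algebraic curve class on $\operatorname{Alb}(S)\times S$, where $S$ is a bielliptic surface [A]. Our proofs combine Kollár's specialization argument with the Noether–Lefschetz theorem.

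Now let $\Gamma$ be a smooth connected projective complex curve, and let $V$ be a smooth projective geometrically connected variety over $\mathbb C(\Gamma)$. If $V$ is rationally connected, it has a rational point [GHS]. The vanishing of $H^i(V,\mathcal O_V)$ for $i>0$ does not give a rational point [GHMS]. Ottem and Suzuki [OS] showed that it does not even give a zero-cycle of degree 1. Their examples are Enriques surfaces and higher-dimensional analogues, and the proof rests on the torsion in the Néron–Severi group.

Question 7.10 of [CTV] asks for a surface without such torsion. In dimension 3 we have the following.

**Theorem 1.3.** *For every $\Gamma$, there is a smooth projective geometrically connected threefold $V$ over $\mathbb C(\Gamma)$ of even index, whose general complex fibre $V_t$ has these properties:*

*(i) $V_t$ is simply connected and $H^*(V_t,\mathbb Z)$ is torsion-free;*

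*(ii) $CH_0(V_t)=\mathbb Z$ and $H^i(V_t,\mathcal O)=0$ for $i>0$;*

*(iii) $V_t$ has Kodaira dimension $0$.*

For surfaces we prove a result in the opposite direction.

**Theorem 1.4.** *Let $V$ be a smooth projective geometrically connected surface over $\mathbb C(\Gamma)$ with $H^1(V,\mathcal O_V)=H^2(V,\mathcal O_V)=0$ and $H^3(V_t,\mathbb Z)$ torsion-free. If $V$ is not of general type, its index is $1$.*

The methods are elementary and their reach is limited. They settle the specialization problem, but Question 7.10 remains open for surfaces of general type. They also say nothing about the conjectures on Griffiths groups in [CTV, §4].

Section 2 collects standard facts. In Section 3 we compute $Z^4$ for certain divisors in $S\times\mathbb P^1\times\mathbb P^1$ and deduce Theorems 1.1 and 1.2. In Section 4 we construct the threefold of Theorem 1.3 as a bidouble cover of a quadric. Its index is controlled by degenerating the quadric to two conjugate hyperplanes, which confines the points of odd degree to an Enriques surface. Section 5 proves Theorem 1.4.

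**Notation.** The *index* $I(V)$ of a projective scheme over a field is the gcd of the degrees of its closed points. For a smooth projective complex threefold $X$ we identify $H^4(X,\mathbb Z)$ with $H_2(X,\mathbb Z)$. For a simply connected surface $S$ we regard $\operatorname{Pic}S$ as the group of Hodge classes in $H_2(S,\mathbb Z)$. Tate twists are omitted.

## 2. Recollections

### 2.1. Specialization of cycles

**Lemma 2.1** (cf. [K]). *Let $\Lambda$ be a linear system on a smooth projective complex variety $M$, and let $X_0\in\Lambda$. If $X\in\Lambda$ is very general, every curve in $X$ is homologous in $M$ to a $1$-cycle supported on $X_0$.*

**Proof.** The relative Hilbert scheme of curves in the members of $\Lambda$ has countably many irreducible components, each projective over $\Lambda$. Choose $X$ outside the images of those that do not surject. ∎

**Lemma 2.2.** *Let $k\subset k'$ be algebraically closed fields of characteristic $0$, and let $\Gamma$ be an integral curve over $k$. Put $F=k(\Gamma)$ and $F'=k'(\Gamma)$. Let $\mathcal V$ be a projective scheme over $\mathbb A^n_F$, and let $c\in k'^{\,n}$ have coordinates algebraically independent over $k$. Then $I(\mathcal V_0/F)$ divides $I(\mathcal V_c/F')$.*

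**Proof.** Extend the homomorphism $k[c]\to k$, $c\mapsto0$, to a place of $k'$ with values in $k$, and let $v$ be its valuation. For $f_j\in F$ linearly independent over $k$ and $a_j\in k'$, set $v(\sum a_jf_j)=\min v(a_j)$. This defines a valuation of $F'$, trivial on $F$, with residue field $F$.

Let $E$ be the residue field of a closed point of $\mathcal V_c$. Since the residue characteristic is $0$, we have $[E:F']=\sum e_wf_w$, where $w$ runs over the extensions of $v$ to $E$. By properness, each $w$ gives a point of $\mathcal V_0$ over an extension of $F$ of degree $f_w$. Hence $I(\mathcal V_0)$ divides every $f_w$. ∎

### 2.2. The Noether–Lefschetz theorem

**Theorem 2.3** ([V, Theorem 3.33]). *Let $T$ be a simply connected smooth projective complex threefold, and let $L$ be very ample with $h^0(K_T\otimes L)>h^0(K_T)$. For very general $Y\in|L|$, the restriction $\operatorname{Pic}T\to\operatorname{Pic}Y$ is an isomorphism.*

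The inequality says that the vanishing cohomology of $Y$ has a nonzero part of type $(2,0)$. The statement holds integrally because $H^2(T,\mathbb Z)\to H^2(Y,\mathbb Z)$ is injective with torsion-free cokernel.

## 3. The group $Z^4$ in a family of threefolds

### 3.1. Threefolds whose group $Z^4$ is a quotient of a Picard group

Let $S$ be a simply connected smooth projective complex surface, and put $N=\operatorname{Pic}S$. Let $D_1,\dots,D_r$ be very ample classes, and let $A\subset N$ be the subgroup they generate. Choose smooth curves $C_i\in|D_i|$ and distinct points $s_1,s_2\in C_1$.

In $M=S\times\mathbb P^1\times\mathbb P^1$, let $\Sigma$ be the union of the pairwise disjoint smooth curves
$$C_i\times\{i\}\times\{i\}\quad(1\le i\le r),\qquad \{s_1\}\times\mathbb P^1\times\{\infty\},\qquad \{s_2\}\times\{\infty\}\times\mathbb P^1 .$$
Their classes generate $A\oplus\mathbb Z^2$ in $H_2(M,\mathbb Z)=H_2(S,\mathbb Z)\oplus\mathbb Z^2$.

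Put $L=D_1\boxtimes\mathcal O(1,1)$, and fix $l\geq1$ with $H^0(S,K_S+lD_1)\neq0$. Take $m\geq2$ so large that $\mathcal I_\Sigma\otimes L^m$ is globally generated and
$$D'=(m-2l)D_1-(D_1+\dots+D_r)$$
is very ample. Let $\Lambda=|\mathcal I_\Sigma\otimes L^m|$.

**Proposition 3.1.** *A general member of $\Lambda$ is smooth. Let $X\in\Lambda$ be smooth.*

*(i) $X$ is simply connected, its cohomology is torsion-free, and $H_2(X,\mathbb Z)=H_2(M,\mathbb Z)$. The Hodge classes in this group form $N\oplus\mathbb Z^2$.*

*(ii) The classes in $(A+mN)\oplus\mathbb Z^2$ are algebraic on $X$.*

*(iii) If $X$ is very general, there are no other algebraic classes, so that*
$$Z^4(X)=N/(A+mN).$$

**Proof.** A general member is smooth away from $\Sigma$ by Bertini's theorem. Along $\Sigma$, the differential of its equation is a general section in a space generating the bundle $N^\vee_{\Sigma/M}\otimes L^m$. This bundle has rank 3 on a curve, so the section vanishes nowhere.

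(i) The Lefschetz hyperplane theorem gives $\pi_1(X)=1$ and an isomorphism of Hodge structures $H_2(X,\mathbb Z)\cong H_2(M,\mathbb Z)$. Thus $H_1$ and $H_2$ are torsion-free. Universal coefficients and Poincaré duality give the remaining degrees.

(ii) The threefold $X$ contains $\Sigma$. For $D\in N$, the intersection of $X$ with $D\times\mathbb P^1\times\{\mathrm{pt}\}$ has component $mD$ in $H_2(S,\mathbb Z)$.

(iii) Let $Y\subset S\times\mathbb P^1$ be a very general member of $|lD_1\boxtimes\mathcal O(m)|$. Theorem 2.3 applies, since $h^0(K_{S\times\mathbb P^1})=0$ and
$$H^0(S,K_S+lD_1)\otimes H^0(\mathbb P^1,\mathcal O(m-2))\neq0 .$$
Let $p:Y\to S$ be the projection. The group $\operatorname{Pic}Y$ is generated by $p^*N$ and the pull-back $\xi$ of $\mathcal O_{\mathbb P^1}(1)$. We have $p_*p^*D=mD$ and $p_*\xi=lD_1$. Therefore
$$p_*\operatorname{Pic}Y\subset A+mN. \tag{1}$$

Choose a smooth curve $C'\in|D'|$, and let $p_{12},p_{13}:M\to S\times\mathbb P^1$ be the two projections. The divisor
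$$X_0=(C'+C_1+\dots+C_r)\times\mathbb P^1\times\mathbb P^1\;+\;p_{12}^{-1}(Y)\;+\;p_{13}^{-1}(Y)$$
has class $L^m$ and contains $\Sigma$, so it belongs to $\Lambda$.

Consider an irreducible curve in $X_0$. If it lies in the first term, its push-forward to $S$ is a multiple of $C'$ or of some $C_i$, and its class lies in $A$. Otherwise its push-forward factors through $Y$, and its class lies in $A+mN$ by (1). Lemma 2.1 transfers this conclusion to a very general $X$. ∎

### 3.2. Realization of a given specialization map

**Proof of Theorem 1.1.** Choose $n\geq4$ such that $G$ and $G'$ can both be generated by $n$ elements.

*The surfaces.* The Fermat surface of degree $n+1$ in $\mathbb P^3$ contains $n+1$ disjoint lines of nonzero self-intersection. Its Picard number is therefore at least $n+1$. Join it by a pencil to a smooth surface of the same degree with Picard number 1. Keep only smooth members, and blow up $n$ distinct base points of the pencil.

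This gives a smooth projective family $\mathcal S\to B$ of simply connected surfaces over an affine curve, where the Fermat surface corresponds to $0\in B$. The hyperplane class and the exceptional curves generate a constant primitive sublattice $N\cong\mathbb Z^{n+1}$ of $H_2(S_b,\mathbb Z)$. For very general $b$ we have $\operatorname{Pic}S_b=N$. At the special point,
$$N':=\operatorname{Pic}S_0=N\oplus N'',\qquad \operatorname{rank}N''\geq n .$$

*The subgroups.* Choose a surjection $u:N\to G$. Using $N''$, extend $\varphi\circ u$ to a surjection $u':N'\to G'$. Put $A=\ker u$ and $A'=\ker u'$. Then $A\subset A'$, and the induced map $N/A\to N'/A'$ is $\varphi$.

Since $A$ has finite index in $N$, it contains a relatively ample class. It is therefore generated by relatively very ample classes $D_1,\dots,D_r$ with no higher cohomology on the fibres. Likewise, we may complete this list by very ample classes $D_{r+1},\dots,D_{r'}$ on $S_0$ so as to generate $A'$.

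After replacing $B$ by a connected affine étale neighbourhood of $0$, we can choose the curves $C_1,\dots,C_r$ and the points $s_1,s_2$ in smooth families over $B$. We obtain a smooth family of curves $\Sigma_b\subset S_b\times\mathbb P^1\times\mathbb P^1$ as in §3.1. The longer list of classes gives a curve $\Sigma'_0\supset\Sigma_0$.

*The threefolds.* Fix $b_1\in B$ with $\operatorname{Pic}S_{b_1}=N$. Let $m$ be a multiple of $|G|\,|G'|$, large enough for the following two conditions to hold:

- the spaces $H^0(\mathcal I_{\Sigma_b}\otimes L^m)$ are the fibres of a vector bundle $\mathcal E$ on $B$;
- Proposition 3.1 applies to $\Sigma_{b_1}$ and to $\Sigma'_0$.

Note that $mN\subset A$ and $mN'\subset A'$.

As $B$ is affine, a section of $\mathcal E$ can be given arbitrary values at $0$ and $b_1$. At $b_1$, take a very general element of $\mathcal E_{b_1}$. At $0$, take a very general element of the subspace $H^0(\mathcal I_{\Sigma'_0}\otimes L^m)\subset\mathcal E_0$. After removing finitely many other points from $B$, the section defines a smooth family $\mathcal X\to B$. By Proposition 3.1, its fibres have the required topology, and $Z^4(X_0)=N'/A'$.

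Let $b$ be very general. The Hodge classes of $X_b$ form $N\oplus\mathbb Z^2$, and the algebraic classes include $A\oplus\mathbb Z^2$. Conversely, an algebraic class on $X_b$ remains algebraic on $X_{b_1}$, so it lies in $A\oplus\mathbb Z^2$. Hence $Z^4(X_b)=N/A$.

Parallel transport to $0$, along any path, induces the inclusion $N\subset N'$. The specialization map is therefore $\varphi$. ∎

### 3.3. A dense set of counterexamples

**Proof of Theorem 1.2.** Take a very general pencil of quartic surfaces $S_b\subset\mathbb P^3$, with hyperplane class $h$. The set $\Xi$ of smooth members with Picard number $\rho(S_b)>1$ is countable. It is dense in the pencil, because the points where the Picard number jumps are dense in every non-isotrivial one-parameter family of K3 surfaces [O, Theorem 1.1].

Apply §3.1 with $r=l=1$ and $D_1=h$. For $C_1$, take the section of $S_b$ by a fixed general plane. For $s_1,s_2$, take two base points of the pencil in that plane. Over a suitable affine open set $B$ of the pencil, and for $m$ large, we get a vector bundle $\mathcal E$ as in §3.2, and Proposition 3.1 applies at every point.

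Choose a very general element of a finite-dimensional space of sections generating $\mathcal E$. Since $\Xi$ is countable, its value at each point of $\Xi\cap B$ satisfies Proposition 3.1(iii). After removing finitely many points from $B$, it defines a smooth family $\mathcal X\to B$.

For $b\notin\Xi$, Proposition 3.1(ii) gives $Z^4(X_b)=0$. Since $h$ is primitive, we conclude that
$$Z^4(X_b)\cong(\mathbb Z/m)^{\rho(S_b)-1}\qquad\text{for every }b\in B(\mathbb C). \qquad ∎$$

## 4. A threefold with torsion-free cohomology and even index

### 4.1. Bidouble covers of a quadric

Let $q,P_0,P_1,P_2$ be quadratic forms in $x_0,\dots,x_4$. Define $V\subset\mathbb P^4\times\mathbb P^2$ by
$$q(x)=0,\qquad \operatorname{rank}\begin{pmatrix}P_0(x)&P_1(x)&P_2(x)\\ y_0^2&y_1^2&y_2^2\end{pmatrix}\le1. \tag{2}$$

**Proposition 4.1.** *Over $\mathbb C$, suppose that the quadric $Q=\{q=0\}$ is smooth and that the $P_i$ cut out on it three smooth surfaces meeting transversally. Then $V$ is a smooth connected threefold satisfying (i), (ii) and (iii) of Theorem 1.3.*

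**Proof.** Let $W\subset\mathbb P^7$ be given by $q(x)=0$ and $w_i^2=P_i(x)$ for $i=0,1,2$. By transversality, $W$ is a smooth complete intersection of four quadrics. Thus $K_W$ is trivial, $\pi_1(W)=1$, $H^2(W,\mathbb Z)=\mathbb Z$, and $H^3(W,\mathbb Z)$ is torsion-free.

The involution $\sigma:w\mapsto-w$ has 16 fixed points on $W$, corresponding to the common zeros $z\in Q$ of the $P_i$. Let $W^\circ$ be their complement. Let $V^\circ\subset V$ be the complement of the 16 planes $E_z=\{z\}\times\mathbb P^2$. The map $(x,w)\mapsto([x],[w])$ identifies $V^\circ$ with $W^\circ/\sigma$.

The $P_i$ are local coordinates on $Q$ at $z$. Near $E_z$, in the chart $y_0=1$, the variety $V$ is given by $(P_0,P_1,P_2)=\lambda(1,y_1^2,y_2^2)$, and the other charts are similar. So $V$ is smooth, with local coordinates $\lambda,y_1,y_2$, and $V^\circ$ is dense in it. The cover $W^\circ\to V^\circ$ is obtained by adjoining $\sqrt\lambda$, so it ramifies along $E_z$.

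(i) The group $\pi_1(V^\circ)=\mathbb Z/2$ surjects onto $\pi_1(V)$. The double cover does not extend to an étale cover of $V$, so $\pi_1(V)=1$.

In the spectral sequence $H^a(\mathbb Z/2,H^b(W^\circ,\mathbb Z))\Rightarrow H^{a+b}(V^\circ,\mathbb Z)$, the terms with $(a,b)=(3,0),(2,1),(1,2)$ vanish. Hence $H^3(V^\circ,\mathbb Z)$ injects into $H^3(W^\circ,\mathbb Z)=H^3(W,\mathbb Z)$. Since $H^1(E_z,\mathbb Z)=0$, the Gysin sequence shows that $H^3(V,\mathbb Z)$ injects into $H^3(V^\circ,\mathbb Z)$. It is therefore torsion-free. The other degrees follow from $\pi_1(V)=1$ and duality.

(ii) Let $g_i$ be the involution of $V$ changing the sign of $y_i$. The quotient $V/g_2$ is birational to
$$\{y_0^2P_1=y_1^2P_0\}\subset Q\times\mathbb P^1,$$
which is a family of del Pezzo surfaces of degree 4 over $\mathbb P^1$. It is rationally connected by [GHS]. So $g_2$ has no nonzero invariants in the degree zero part of $CH_0(V)\otimes\mathbb Q$, and acts on it by $-1$. The same holds for $g_0$ and $g_1$. As $g_0g_1g_2=1$, this vector space is zero.

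The Albanese variety of $V$ is trivial, so Roitman's theorem on torsion [R] gives $CH_0(V)=\mathbb Z$. This implies $H^i(V,\mathcal O_V)=0$ for $i>0$ [V, Chapter 10].

(iii) Pluricanonical forms on $V$ pull back to $W^\circ$ and extend to $W$, so all plurigenera of $V$ are at most 1. The square of the holomorphic 3-form of $W$ descends to $V^\circ$. It is regular along $E_z$ because
$$(dw_0\wedge dw_1\wedge dw_2)^{\otimes2}=\tfrac14\,\lambda\,(d\lambda\wedge dy_1\wedge dy_2)^{\otimes2}.$$
Hence $\kappa(V)=0$. ∎

### 4.2. The congruence of Ottem and Suzuki

The next proposition adapts [OS, Theorem 1.1] to an arbitrary base curve and to the special second row of (2). The idea of combining a congruence with monodromy is due to Ottem and Suzuki.

Let $k_0$ be an algebraically closed field of characteristic $0$. Let $\Gamma$ be a smooth connected projective curve of genus $g$ over $k_0$, and let $H$ be a line bundle on $\Gamma$ of degree at least $2g+2$. Let $P_0,P_1,P_2$ be sections of $H\boxtimes\mathcal O(2)$ on $\Gamma\times\mathbb P^2$ whose coefficients are independent indeterminates. Let $K$ be the field they generate over $k_0$, and let $k$ be an algebraic closure of $K$.

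Define $Y\subset(\Gamma\times\mathbb P^2\times\mathbb P^2)_k$ by the rank condition in (2).

**Proposition 4.2.** *Every curve $C\subset Y$ has even degree over $\Gamma$.*

**Proof.** The common zeros of the $P_i$ form a set $Z$ of $12\deg H\geq24$ reduced points. Since $H\boxtimes\mathcal O(2)$ is very ample, the uniform position lemma [ACGH, Chapter III, §1] shows that $\operatorname{Gal}(k/K)$ acts on $Z$ as the full symmetric group.

On $Y$ there is a section $\lambda$ of $\mathcal L=H\boxtimes\mathcal O(2,-2)$ such that $P_i=\lambda y_i^2$ for all $i$. Its divisor is the sum of the disjoint planes $E_z=\{z\}\times\mathbb P^2$ for $z\in Z$. Write $e(C)$ for the degree of $C$ over $\Gamma$, and put $m_z(C)=E_z\cdot C$.

We claim that there is a subset $J\subset Z$ with 12 elements such that, for all curves $C$,
$$e(C)\equiv\sum_{z\in J}m_z(C)\pmod 2. \tag{3}$$

Fix $p\in\Gamma(k_0)$. Let $R_i$ and $R'_i$ be sections of $H(-p)\boxtimes\mathcal O(2)$ and $H\boxtimes\mathcal O(2)$ respectively, with independent indeterminate coefficients. Let $k_1$ be an algebraic closure of the field these coefficients generate over $k_0$. The substitution $P_i=R_i+\epsilon R'_i$ embeds $K$ in $k_1((\epsilon))$. Extend it, once and for all, to an embedding of $k$ in the field of Puiseux series.

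Blow up $\Gamma\times\operatorname{Spec}k_1[[\epsilon]]$ at $(p,0)$. The special fibre becomes a nodal curve $\Gamma\cup\Gamma'$, with $\Gamma'\cong\mathbb P^1$. The $P_i$ extend to sections of $H(-\Gamma')\boxtimes\mathcal O(2)$. Over $\Gamma$ they restrict to the $R_i$. Over $\Gamma'$ they restrict to three generic forms of bidegree $(1,2)$.

Their common zeros on the special fibre are therefore transverse, and none lies over the node. Exactly 12 lie over $\Gamma'$. So the points of $Z$ extend to disjoint sections, and we let $J$ consist of those that specialize over $\Gamma'$.

The rank condition defines a projective model of $Y$ over $k_1[[\epsilon]]$. The planes $E_z$ extend to disjoint Cartier divisors on it. Their sum has class $\mathcal L=H(-\Gamma')\boxtimes\mathcal O(2,-2)$.

After adjoining a root of $\epsilon$, the curve $C$ specializes to a 1-cycle $C'+C''$, with $C'$ lying over $\Gamma'$ and $C''$ over $\Gamma$. Specialization preserves degrees of line bundles and commutes with proper push-forward [F, §20.3]. In particular $C'$ has degree $e(C)$ over $\Gamma'$. The divisor $E_z$ misses $C''$ if $z\in J$, and misses $C'$ if $z\notin J$. Since $H(-\Gamma')$ has degree 1 on $\Gamma'$, we get
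$$\sum_{z\in J}m_z(C)=\deg(\mathcal L|_{C'})\equiv e(C)\pmod2 .$$
This proves (3).

Applying (3) to the Galois conjugates of $C$, we see that it holds for every subset of $Z$ with 12 elements. Comparing two such subsets that differ in one element shows that all the $m_z(C)$ have the same parity. A sum of 12 of them is then even, and so is $e(C)$. ∎

### 4.3. Degeneration to two conjugate hyperplanes

**Proof of Theorem 1.3.** Choose a countable algebraically closed field $k_0\subset\mathbb C$ over which $\Gamma$ is defined, and choose $H$ as in §4.2. Let $a\in k_0(\Gamma)$ be a function with a simple zero.

Take a complex number $c$ and three complex sections $P_0,P_1,P_2$ of $H\boxtimes\mathcal O(2)$ on $\Gamma\times\mathbb P^4$, such that $c$ and all the coefficients of the $P_i$ are algebraically independent over $k_0$. Put
$$q=x_3^2-a\,x_4^2+c\,(x_0^2+x_1^2+x_2^2).$$
Trivializing $H$ over $k_0(\Gamma)$, we let $V$ be the variety over $\mathbb C(\Gamma)$ defined by (2).

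The form $q$ is nondegenerate. The coefficients of the quadratic forms $P_i$ are algebraically independent over $k_0(\Gamma)(c)$. By Bertini's theorem, the hypotheses of Proposition 4.1 hold over $\mathbb C(\Gamma)$, and hence at a general point $t\in\Gamma(\mathbb C)$. This gives (i), (ii) and (iii).

Let $k\subset\mathbb C$ be the algebraic closure of the field generated over $k_0$ by the coefficients of the forms $P_i(x_0,x_1,x_2,0,0)$. Specialize $c$ and all the remaining coefficients to $0$. We obtain a projective scheme $V_0$ over $k(\Gamma)$, and $I(V_0)$ divides $I(V)$ by Lemma 2.2.

Suppose that $V_0$ has a closed point of odd degree. The function $a$ is not a square in $k(\Gamma)$, so it is not a square in the residue field of that point. The equation $x_3^2=a\,x_4^2$ then forces $x_3=x_4=0$. The point therefore lies on the generic fibre of the family $Y\to\Gamma$ of §4.2. Its closure is a curve of odd degree over $\Gamma$, which contradicts Proposition 4.2.

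Hence $I(V_0)$ is even, and so is $I(V)$. ∎

**Remark 4.3.** The varieties $V\times\mathbb P^{d-3}$ have even index and satisfy (i) and (ii) in every dimension $d\geq3$. By [CTV, Théorème 7.6], the index of such a variety divides the order of $Z_2(X)$ for every smooth projective model $X\to\Gamma$. So all these models violate the integral Hodge conjecture for curves.

## 5. Cases where the index of a surface is 1

In this section $F=\mathbb C(\Gamma)$, and $V$ is a smooth projective geometrically connected surface over $F$ with $H^1(V,\mathcal O_V)=H^2(V,\mathcal O_V)=0$. Put $\overline V=V\times_F\overline F$. By duality, the torsion subgroups of $\operatorname{Pic}\overline V$ and of $H^3(V_t,\mathbb Z)$ have the same order.

We use three facts about a relatively minimal genus one fibration $S\to\mathbb P^1$ over an algebraically closed field of characteristic $0$ [CD, Chapter V].

(a) $\chi(\mathcal O_S)$ depends only on the Jacobian of the generic fibre.

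(b) The multiplicity $m_b$ of the fibre at $b$ is the order of the class of the generic fibre in the Weil–Châtelet group of the completed field at $b$.

(c) $K_S$ is numerically equivalent to $\bigl(\chi(\mathcal O_S)-2+\sum_b(1-1/m_b)\bigr)$ times a fibre.

**Proposition 5.1.** *If $V$ has Kodaira dimension $1$, every prime dividing $I(V)$ divides the order of $(\operatorname{Pic}\overline V)_{\rm tors}$.*

**Proof.** Every zero-cycle on a smooth variety can be moved into a given dense open set. The index is thus a birational invariant, and we may replace $V$ by its minimal model. The pluricanonical fibration is defined over $F$. Its base has genus $0$, so it is $\mathbb P^1_F$ by Tsen's theorem. Let $E$ be its generic fibre, and let $m_1F_1,\dots,m_sF_s$ be the multiple fibres of $\overline V$.

Let $p$ be a prime that does not divide the order of $(\operatorname{Pic}\overline V)_{\rm tors}$. Suppose that $p$ divides $m_i$ and $m_j$ with $i\ne j$. Then the class of $\frac{m_i}pF_i-\frac{m_j}pF_j$ is killed by $p$. It is nonzero, because a function with vertical divisor comes from $\mathbb P^1$. This is a contradiction, so $p$ divides at most one $m_i$.

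Let $n$ be the prime-to-$p$ part of $m_1\cdots m_s$. Let $V_n$ be a smooth projective surface over $F$, fibred over $\mathbb P^1_F$, with generic fibre $\operatorname{Pic}^n(E)$. The Weil–Châtelet class of this curve is $n$ times that of $E$. By (a) and (b), a relatively minimal model of $\overline{V_n}$ has $\chi(\mathcal O)=1$ and at most one multiple fibre. By (c), its canonical class is a negative multiple of a fibre. It is therefore ruled, and it is rational since $\chi(\mathcal O)=1$.

By [GHS], $V_n$ has an $F$-point. The map $E\to\operatorname{Pic}^n(E)$, $x\mapsto n[x]$, gives a rational map $V\dashrightarrow V_n$ that is finite and flat of degree $n^2$ over a dense open set. Move the $F$-point, as a zero-cycle, into this open set and pull it back. We obtain a zero-cycle of degree $n^2$ on $V$. Hence $p\nmid I(V)$. ∎

**Proof of Theorem 1.4.** If $\kappa(V)=-\infty$, then $\overline V$ is rational and [GHS] applies. If $\kappa(V)=0$, then $\overline V$ is birational to an Enriques surface, which the hypothesis on torsion excludes. If $\kappa(V)=1$, apply Proposition 5.1. ∎

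For a minimal surface of general type with $p_g=q=0$, the index divides both $K^2$ and $c_2=12-K^2$. What remains of [CTV, Question 7.10] is therefore the following.

**Question 5.2.** Let $V/F$ be a minimal surface of general type with $p_g=q=0$, with $\operatorname{Pic}\overline V$ torsion-free, and with $K^2$ divisible by 2 or 3. Is $I(V)=1$?

Theorem 1.3 also leaves open whether a stronger hypothesis on zero-cycles suffices.

**Question 5.3.** Let $V/F$ be smooth and projective, of any dimension. If $\overline V$ has universally trivial $CH_0$, is $I(V)=1$?
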